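\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\title{Twistor Spaces of Tori Fail the Positive Volume Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\ad}{ad}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\begin{abstract}
A compact Hermitian manifold $(X,\omega)$ of dimension $n$ has the positive volume property if the volumes of the Hermitian forms $\omega+dd^c\varphi$ are bounded away from zero. Guedj and Lu \cite{GL} showed that this is a bimeromorphic invariant of $X$, and left open whether it always holds. In the article ``Twistor spaces of hypercomplex manifolds are balanced'' \cite{T}, Tomberg built balanced metrics out of positive $dd^c$-exact forms. We use such forms to show that the property can fail. It fails on the twistor space of a flat $4$-torus, on simply connected manifolds of every dimension $n\ge 3$, on every non-Moishezon manifold of dimension $n\ge 3$ containing a neighborhood of a line in $\mathbb{CP}^n$, and on every compact complex parallelizable manifold that is not a torus.
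\vskip 0.25 cm
\noindent \textbf{Keywords.} Monge-Amp\`ere volume; Twistor theory; Hermitian manifold.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many applications of Yau's solution of the Calabi conjecture \cite{Y} rest on an elementary fact: on a compact K\"ahler manifold $(X,\omega)$ of dimension $n$, the total volume of $\omega+dd^c\varphi$ does not depend on $\varphi$. One can therefore squeeze a definite amount of volume into a small set, and force the potential to develop a singularity there. This is Demailly's method of mass concentration \cite{D1}, which underlies the description of the K\"ahler cone by Demailly and P\u{a}un \cite{DP}. Yau's theorem was extended to all compact Hermitian manifolds by Tosatti and Weinkove \cite{TW1}, but in that setting the volume varies with $\varphi$. Guedj and Lu \cite{GL} were thus led to study its supremum $v_+(\omega)$ and its infimum $v_-(\omega)$. They proved that the conditions $v_+(\omega)<\infty$ and $v_-(\omega)>0$ do not depend on $\omega$ and are bimeromorphically invariant, and they left open whether these conditions are always satisfied. Following Boucksom, Guedj and Lu \cite{BGL}, we call them the bounded mass property and the positive volume property.

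Both properties hold on surfaces and on manifolds bimeromorphic to K\"ahler ones. Angella, Guedj and Lu \cite{AGL} gave sufficient conditions in terms of the sign of $dd^c\omega$. On a threefold, $dd^c\omega\ge0$ implies the first property and $dd^c\omega\le0$ implies the second. Recently Xia and Zhang \cite{XZ} found a counterexample to the bounded mass property. The positive volume property is the one that makes mass concentration work for Hermitian forms, and we know of no earlier example in which it fails.

Our examples come from the theory of balanced metrics. Kaledin and Verbitsky \cite{KV} proved that twistor spaces of hyperk\"ahler manifolds are balanced, and Tomberg \cite{T} extended this to compact hypercomplex manifolds. Tomberg's idea is that the fiberwise Hermitian form $\omega_M$ on a twistor space is an eigenfunction of the Laplacian of the base, so that applying $dd^c$ to a power of it yields an exact form with a sign. He uses this form to construct a metric. We use it as an obstruction, since a positive exact form excludes compact hypersurfaces and bounds the Dirichlet energy of potentials. On the other hand, mass concentration produces potentials that are very negative along a small piece of a hypersurface. If that piece can be continued along rational or entire curves, the negativity spreads, and the two facts become incompatible. In the K\"ahler case this spreading was used by Ou \cite{O} to prove an algebraicity criterion in the tradition of Hartshorne \cite{H}, Bogomolov and McQuillan \cite{BM} and Bost \cite{Bo}. Our Theorem \ref{thm:algebraic} is a version of Ou's argument for rational curves.

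The purpose of this article is to answer the question of Guedj and Lu in the negative, and to decide it for two large classes of manifolds. We show that the twistor space of a flat $4$-torus has the bounded mass property but not the positive volume property, and that there are simply connected counterexamples in all dimensions $n\ge3$ (Theorem \ref{thm:torus}). A manifold of dimension $n\ge3$ containing a neighborhood of a line in $\mathbb{CP}^n$ has the positive volume property if and only if it is Moishezon (Theorem \ref{thm:line}). A complex parallelizable manifold has it if and only if it is a torus (Theorem \ref{thm:parallel}); in particular, the Iwasawa manifold does not. On all of these counterexamples there is an integrable density for which the Monge-Amp\`ere equation has no solution (Corollary \ref{cor:equation}). Our method does not decide the case of the twistor space of a Ricci-flat K3 surface.

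\section{Monge-Amp\`ere volumes}

We begin by fixing notation and recalling the results that we will quote. Let $X$ be a compact connected complex manifold of dimension $n$ with a Hermitian form $\omega$. We normalize $d^c$ so that $dd^c=\frac{\sqrt{-1}}{\pi}\partial\bar\partial$, and put
\[
\omega_\varphi=\omega+dd^c\varphi,\qquad \mathcal H=\Big\{\varphi\in C^\infty(X,\mathbb R):\ \omega_\varphi>0,\ \sup_X\varphi=0\Big\},
\]
\[
v_-(\omega)=\inf_{\varphi\in\mathcal H}\int_X\omega_\varphi^n,\qquad v_+(\omega)=\sup_{\varphi\in\mathcal H}\int_X\omega_\varphi^n.
\]
We say that $X$ has the \emph{positive volume property} if $v_-(\omega)>0$, and the \emph{bounded mass property} if $v_+(\omega)<\infty$. A function $\psi\not\equiv-\infty$ is \emph{$\omega$-psh} if it is locally the sum of a smooth and a plurisubharmonic function, and $\omega+dd^c\psi\ge0$. In \cite{GL} the extrema are taken over bounded $\omega$-psh functions; by regularization this gives the same numbers. We will use the following four facts.
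\begin{enumerate}
\item[(a)] The two properties do not depend on the choice of $\omega$, and they hold if $X$ is bimeromorphic to a K\"ahler manifold \cite{GL}.
\item[(b)] For every smooth positive volume form $\mu$ there are $\varphi\in\mathcal H$ and a constant $c>0$ such that $\omega_\varphi^n=c\mu$ \cite{TW1}.
\item[(c)] The $\omega$-psh functions with supremum $0$ form a compact subset of $L^1(X)$, and there are $a,C>0$ such that they all satisfy $\int_Xe^{-a\psi}\omega^n\le C$ (see \cite{GZ2}).
\item[(d)] If $\psi$ is $\omega$-psh and $c>0$, the set of points where the Lelong number of $\psi$ is at least $c$ is a proper analytic subset of $X$ \cite{S}.
\end{enumerate}

We will need two lemmas. The first one is mass concentration with unequal weights. The argument is Demailly's \cite{D1}; it was carried over to Hermitian manifolds in \cite{TW2}.

\begin{lemma}\label{lem:mass}
Let $z=(z',z'')\in\mathbb C^{n-q}\times\mathbb C^q$, $1\le q<n$, be holomorphic coordinates on an open subset of $X$, whose range contains the closed unit polydisc $\bar\Delta$. Let $h$ be a smooth function with $dd^ch\ge\omega$ and $0\le h\le C_0$ on $\bar\Delta$. Suppose that $\tau>0$ and the integer $m\ge1$ satisfy $\tau^n<m^q\,v_-(\omega)$, and put
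\[
u_\varepsilon=\frac{\tau}{2m}\log\Big(\sum_{j=1}^{n-q}|z_j|^{2m}+|z''|^2+\varepsilon\Big).
\]
Then for every $\varepsilon>0$ there is a $\varphi\in\mathcal H$ with $\varphi\le u_\varepsilon+C_0$ on $\bar\Delta$. Moreover, there is an $\omega$-psh function $\psi\le0$ with $\psi\le u_0+C_0$ on $\Delta$.
\end{lemma}

\begin{proof}
The form $\big(dd^c\frac12\log(|z|^2+\varepsilon)\big)^n$ has integral $1$ over $\mathbb C^n$. Pulling it back by the map that raises the first $n-q$ coordinates to the power $m$, we get
\[
\int_{\mathbb C^n}(dd^cu_\varepsilon)^n=\Big(\frac\tau m\Big)^nm^{n-q}=\frac{\tau^n}{m^q}<v_-(\omega).
\]
Cutting this form off outside $\bar\Delta$ and adding a small multiple of $\omega^n$, we obtain a smooth positive volume form $\mu$ on $X$ such that $\mu\ge(dd^cu_\varepsilon)^n$ on $\bar\Delta$ and $\int_X\mu<v_-(\omega)$. Solve $\omega_\varphi^n=c\mu$ by (b). Since $c\int_X\mu\ge v_-(\omega)$, we have $c>1$.

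Suppose that $\varphi+h-u_\varepsilon$ has a local maximum at a point of $\Delta$. At that point
\[
0<\omega_\varphi\le dd^c(\varphi+h)\le dd^cu_\varepsilon,
\]
and so $c\mu\le(dd^cu_\varepsilon)^n\le\mu$, which is impossible. The maximum over $\bar\Delta$ is therefore attained on the boundary. There some $|z_j|$ equals $1$, so $u_\varepsilon\ge0$, while $\varphi+h\le C_0$. This proves the first claim.

For the second, let $\varepsilon\to0$ and take for $\psi$ a subsequential limit in $L^1$, which exists by (c). For each $\varepsilon>0$, the inequality $\psi\le u_\varepsilon+C_0$ holds almost everywhere on $\Delta$. It then holds everywhere, because the value of $\psi$ at a point is the limit of its averages over small balls.
\end{proof}

The second lemma records what a positive exact form rules out. Integrations by parts of this kind also underlie the results of \cite{AGL}.

\begin{lemma}\label{lem:exact}
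Let $\beta$ be a smooth positive $(n-2,n-2)$-form on $X$ such that $dd^c\beta\ge0$.
\begin{enumerate}
\item[(i)] The form $dd^c\beta$ restricts to zero on the smooth part of every compact hypersurface $D\subset X$.
\item[(ii)] If $dd^c(\omega\wedge\beta)=0$, then every $\varphi\in\mathcal H$ satisfies
\[
\int_Xd\varphi\wedge d^c\varphi\wedge dd^c\beta\le\int_X\omega^2\wedge\beta.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The restriction in (i) is nonnegative, and its integral vanishes by Stokes' theorem for analytic sets. For (ii), we integrate by parts:
\begin{equation}\label{eq:parts}
\int_X(dd^c\varphi)^2\wedge\beta=\int_X\varphi\,dd^c\varphi\wedge dd^c\beta=-\int_Xd\varphi\wedge d^c\varphi\wedge dd^c\beta.
\end{equation}
Also $\int_Xdd^c\varphi\wedge\omega\wedge\beta=0$. It remains to expand the inequality $\int_X\omega_\varphi^2\wedge\beta\ge0$.
\end{proof}

\section{Twistor spaces of flat manifolds}

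In this section we show that the positive volume property forces certain local submanifolds to extend to compact ones. We then check that this does not happen in twistor spaces.

\begin{theorem}\label{thm:algebraic}
Let $X$ be a compact connected complex manifold with the positive volume property, and let $S\subset X$ be a connected, locally closed complex submanifold with $0<\dim S<\dim X$. Suppose there is a holomorphic map $f:\mathbb{CP}^1\to S$ such that $f^*TS$ is ample and $f^*TX$ is globally generated. Then $S$ is contained in a proper analytic subset of $X$.
\end{theorem}

\begin{proof}
Put $p=f(0)$. We first construct a neighborhood $U$ of $f(\infty)$ in $X$ and a holomorphic map $F:U\times\mathbb{CP}^1\to X$ such that
\begin{equation}\label{eq:family}
F(x,\infty)=x\ \ \text{for }x\in U,\qquad F(y,0)=p\ \text{ and }\ F(y,\mathbb{CP}^1)\subset S\ \ \text{for }y\in U\cap S.
\end{equation}
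The groups $H^1(f^*TX)$ and $H^1(f^*TS)$ vanish. By Kodaira's theorem \cite{Ko}, applied to the graph of $f$, the holomorphic maps $\mathbb{CP}^1\to X$ near $f$ form a manifold $\mathcal M$ with tangent space $H^0(f^*TX)$ at $f$, and likewise for maps to $S$. The maps to $S$ that send $0$ to $p$ form a manifold $\mathcal N\subset\mathcal M$, whose tangent space at $f$ consists of the sections of $f^*TS$ vanishing at $0$. Both $f^*TX$ and $f^*TS\otimes\mathcal O(-1)$ are globally generated. Hence evaluation at $\infty$ defines maps $\mathcal M\to X$ and $\mathcal N\to S$ which are submersions at $f$. Choose a local section of the second submersion, and extend it to a local section of the first. This gives $F$.

After shrinking $U$, we may assume that it has coordinates $x=(y,x'')$ in which $S=\{x''=0\}$, and that $F$ extends to a neighborhood of $\bar U\times\mathbb{CP}^1$. Then there is a constant $A$ such that
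\begin{equation}\label{eq:area}
F(x,\cdot)^*\omega\le\frac A2\,dd^c\log(1+|\zeta|^2)\qquad\text{for all }x\in U,
\end{equation}
where $\zeta$ is the affine coordinate on $\mathbb{CP}^1$.

Let $q$ be the codimension of $S$, and choose coordinates $(z',z'')$ centered at $p$, as in Lemma \ref{lem:mass}, in which $S=\{z''=0\}$. Put $\tau=A+1$. Since $v_-(\omega)>0$, we can fix an integer $m$ with $\tau^n<m^qv_-(\omega)$. Let $\psi$ be the function provided by the lemma. In what follows, $C$ denotes constants that may depend on $m$ but not on $x$.

Let $x=(y,x'')\in U$, with $r=|x''|$ positive and small, and put $\delta=r^{1/m}\ge r$. Comparing $F(x,\cdot)$ with $F(y,\cdot)$ and using \eqref{eq:family}, we see that for $|\zeta|\le\delta$,
\[
|z'(F(x,\zeta))|\le C(|\zeta|+r)\le2C\delta,\qquad|z''(F(x,\zeta))|\le Cr.
\]
It follows that
\[
\psi(F(x,\zeta))\le\frac\tau m\log r+C\qquad\text{for }|\zeta|\le\delta.
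\]
By \eqref{eq:area}, the function $\psi(F(x,\zeta))+\frac A2\log(1+|\zeta|^{-2})$ is subharmonic, or identically $-\infty$, on $\mathbb{CP}^1\setminus\{0\}$. Its value at $\infty$ is $\psi(x)$. The maximum principle on the disc $\{|\zeta|\ge\delta\}\cup\{\infty\}$ now gives
\[
\psi(x)\le\frac\tau m\log r+\frac A2\log(1+\delta^{-2})+C\le\frac{\tau-A}{m}\log r+C=\frac1m\log|x''|+C.
\]
So the Lelong number of $\psi$ is at least $1/m$ at every point of $U\cap S$. By (d), a proper analytic subset of $X$ contains $U\cap S$, and it contains all of $S$ because $S$ is connected.
\end{proof}

We now recall the twistor construction \cite{AHS,HKLR}. Let $(M,I,J,K)$ be a hypercomplex manifold. A point $x=(x_1,x_2,x_3)$ of the unit sphere $S^2$ defines the complex structure $x_1I+x_2J+x_3K$ on $M$. The \emph{twistor space} $Z=M\times S^2$ carries the complex structure which, at the point $(p,x)$, is this one on $T_pM$ and is $V\mapsto x\times V$ on $T_xS^2$. It is integrable, and the spheres $\{p\}\times S^2$ are holomorphic curves, called \emph{twistor lines}. The twistor space of $\mathbb H^k$ is $\mathbb{CP}^{2k+1}\setminus\mathbb{CP}^{2k-1}$, and its twistor lines are projective lines.

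Suppose that $M$ is hyperk\"ahler, with K\"ahler forms $\omega_1,\omega_2,\omega_3$. Let $\sigma$ be the area form of $S^2$. The forms $\sigma$ and $\omega_M=\sum x_j\omega_j$ are semipositive $(1,1)$-forms on $Z$, and their sum is a Hermitian form. We claim that
\begin{equation}\label{eq:eigen}
dd^c\omega_M=\frac1\pi\,\sigma\wedge\omega_M.
\end{equation}
This is the computation of \cite{KV} and \cite[Section 4]{T}. We repeat it because the sign matters to us, and it changes when $\partial$ and $\bar\partial$ are taken on $Z$ rather than along $S^2$.

We have $d\omega_M=\sum dx_j\wedge\omega_j$. At $x=(1,0,0)$, the contraction of this form with the $(0,1)$-vector $(0,1,\sqrt{-1})$ tangent to $S^2$ is $\omega_2+\sqrt{-1}\omega_3$, which has type $(2,0)$ for $I$. By rotational symmetry, $\sum\bar\partial x_j\wedge\omega_j$ has type $(2,1)$ everywhere on $Z$. Its conjugate $\sum\partial x_j\wedge\omega_j$ is therefore equal to $\bar\partial\omega_M$, and
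\[
\partial\bar\partial\omega_M=d\bar\partial\omega_M=-\sum\partial\bar\partial x_j\wedge\omega_j.
\]
The $x_j$ are first spherical harmonics, so $\sqrt{-1}\partial\bar\partial x_j=-x_j\sigma$. This proves \eqref{eq:eigen}.

\begin{theorem}\label{thm:torus}
The twistor space $Z$ of a flat torus $M=\mathbb H/\Lambda$ has the bounded mass property, but not the positive volume property. Moreover, in every dimension $n\ge3$ there is a simply connected compact complex manifold without the positive volume property.
\end{theorem}

\begin{proof}
Take $\omega=\omega_M+\sigma$. By \eqref{eq:eigen}, $dd^c\omega\ge0$. The form $\omega^2=\omega_1^2+2\sigma\wedge\omega_M$ is closed, so \eqref{eq:parts} gives
\[
\int_Z\omega_\varphi^3=\int_Z\omega^3-3\int_Zd\varphi\wedge d^c\varphi\wedge dd^c\omega\le\int_Z\omega^3.
\]
This is the bounded mass property, which is also a special case of \cite{AGL}.

Let $\ell$ be a twistor line. A small neighborhood $U$ of $\ell$ is biholomorphic to a neighborhood of a line in $\mathbb{CP}^3$. Choose a plane through this line, and let $S$ be the component of its intersection with $U$ that contains $\ell$. Then
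\[
TS|_\ell\cong\mathcal O(2)\oplus\mathcal O(1),\qquad TZ|_\ell\cong\mathcal O(2)\oplus\mathcal O(1)^{\oplus2}.
\]
At a point of $\ell$, the tangent plane of $S$ is spanned by $T\ell$ and a complex line tangent to $M$, so $\sigma\wedge\omega_M$ is strictly positive on it. By \eqref{eq:eigen} and Lemma \ref{lem:exact}(i), no compact surface in $Z$ contains $S$. Hence $S$ lies in no proper analytic subset of $Z$, and $v_-(\omega)=0$ by Theorem \ref{thm:algebraic}.

The involution $-1$ of $M$ acts holomorphically on $Z$, and its fixed set consists of sixteen twistor lines. Blow them up to get $\tilde Z$, and let $Y$ be the quotient of $\tilde Z$ by the involution. Then $Y$ is a smooth threefold with a submersion onto $\mathbb{CP}^1$ whose fibers are Kummer K3 surfaces. In particular, it is simply connected. If $\ell$ is not one of the sixteen lines and $U$ is small, then $U$ embeds in $Y$. A compact surface in $Y$ containing $S$ would give one in $\tilde Z$, and then one in $Z$. So $S$ lies in no proper analytic subset of $Y$.

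For $n>3$, consider $S\times\mathbb{CP}^{n-3}\subset Y\times\mathbb{CP}^{n-3}$. It lies in no proper analytic subset either, as we see by restricting to a general slice $Y\times\{\mathrm{pt}\}$. Let $f$ parametrize $\ell$ in the first factor and a line in the second. Theorem \ref{thm:algebraic} then shows that $Y\times\mathbb{CP}^{n-3}$ does not have the positive volume property.
\end{proof}

By varying the plane, we obtain a complete answer for all manifolds with the same local model.

\begin{theorem}\label{thm:line}
Let $X$ be a compact connected complex manifold of dimension $n\ge3$, containing an open set $U$ biholomorphic to a neighborhood of a line in $\mathbb{CP}^n$. Then $X$ has the positive volume property if and only if it is Moishezon. In particular, the property fails if $X$ is not simply connected.
\end{theorem}

\begin{proof}
A Moishezon manifold has the property by (a). Conversely, assume that $X$ has the property but is not Moishezon. Let $\rho:X\dashrightarrow B$ be its algebraic reduction, so that $\dim B<n$. By a theorem of Fischer and Forster \cite{FF}, only finitely many irreducible hypersurfaces of $X$ dominate $B$.

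The lines contained in $U$ sweep out an open set. Choose a point $x$ in this set which lies on none of these hypersurfaces and at which $\rho$ is a holomorphic submersion. Choose also a nonzero $\xi\in\ker d\rho_x$. There is a line $\ell\subset U$ through $x$ that is not tangent to $\xi$, and hence a hyperplane $H\supset\ell$ with $\xi\notin T_xH$. Let $S$ be the component of $H\cap U$ containing $\ell$. By Theorem \ref{thm:algebraic}, $S$ lies in an irreducible compact hypersurface $D$. Since $\rho|_S$ is a submersion at $x$, the hypersurface $D$ dominates $B$. This contradicts the choice of $x$.

Finally, suppose $X$ is Moishezon, and take a projective modification $\tilde X\to X$. It is an isomorphism outside an analytic subset of $X$ of codimension at least $2$, which a general line in $U$ avoids. Thus $\tilde X$ contains a rational curve with ample normal bundle, and is therefore simply connected \cite[Chapter 4]{Deb}. The same is then true of $X$.
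\end{proof}

Theorem \ref{thm:line} applies to the twistor space of any compact hypercomplex manifold locally isomorphic to $\mathbb H^k$, such as a Hopf surface $(\mathbb H\setminus\{0\})/\mathbb Z$. Indeed, such a manifold has a flat affine structure and so cannot be simply connected. The theorem also applies to the twistor space of a compact oriented conformally flat $4$-manifold. By Kuiper's theorem \cite{Ku}, the only one of these that has the positive volume property is the twistor space $\mathbb{CP}^3$ of the round sphere.

\section{Parallelizable manifolds}

We turn to manifolds that contain no rational curves at all. By a theorem of Wang \cite{W}, a compact connected complex manifold with holomorphically trivial tangent bundle has the form $X=\Gamma\backslash G$, where $G$ is a simply connected complex Lie group and $\Gamma$ is a discrete subgroup. It is a torus exactly when $G$ is abelian. We regard elements of the Lie algebra $\mathfrak g$ as holomorphic vector fields on $X$, and we take $\omega$ to be left-invariant. Since $G$ is unimodular, right translations preserve the volume form $d\mu=\omega^n$, as well as a left-invariant holomorphic volume form $\Omega$.

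Here entire curves take the place of twistor lines. A potential that is very negative near one point of an entire curve stays so only up to a finite distance, and we will therefore need the quantitative part of Lemma \ref{lem:exact}.

Suppose that $G$ is not abelian, and fix a nonzero commutator $V=[A,B]$ in $\mathfrak g$. Put $\alpha=\iota_B\iota_A\Omega$ and $\beta=(\sqrt{-1})^{(n-2)^2}\alpha\wedge\bar\alpha$. By Cartan's formula $d\alpha=\pm\iota_V\Omega$, and so we have the following counterpart of \eqref{eq:eigen}:
\[
dd^c\beta=\frac1\pi(\sqrt{-1})^{(n-1)^2}\,\iota_V\Omega\wedge\overline{\iota_V\Omega}\ge0.
\]
Every left-invariant $(n-1,n-1)$-form is closed, because $d\iota_E\Omega=0$ for all $E\in\mathfrak g$. In particular, $\omega\wedge\beta$ is closed, and Lemma \ref{lem:exact}(ii) yields a constant $C$ such that
\begin{equation}\label{eq:energy}
\int_X|V\varphi|^2\,d\mu\le C\qquad\text{for all }\varphi\in\mathcal H.
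\end{equation}

We use this estimate to limit the size of a thin set on which $\varphi$ is very negative. Write $\mathbb D_r=\{w\in\mathbb C:|w|<r\}$. By a \emph{tube} of radius $r$ we mean an injective map
\[
F:P\times\mathbb D_r\longrightarrow X,\qquad F(p,w)=F_0(p)\exp(wV),
\]
where $F_0$ is a holomorphic map from an open subset of $\mathbb C^{n-1}$ to $X$, and $P$ is a measurable subset of its domain. The flow of $V$ preserves $\mu$, so $F^*d\mu$ is the product of a measure $\nu$ on $P$ and the Lebesgue measure in $w$. We call $N=\nu(P)$ the \emph{cross-section} of the tube. The volume of the tube is $\pi r^2N$.

\begin{lemma}\label{lem:tube}
There are constants $C,\eta>0$ with the following property. Let $F$ be a tube of radius $r$ and cross-section $N$, and let $0<\delta<r/2$ and $L>0$. Suppose that $Nr^2\ge Ce^{-\eta L}$, and that some $\varphi\in\mathcal H$ satisfies $\varphi\circ F\le-L$ for $|w|\le\delta$. Then
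\[
NL^2\le C\log(r/\delta).
\]
\end{lemma}

\begin{proof}
Let $g_p(s)$ be the mean of $\varphi(F(p,w))$ over the circle $|w|=s$. Let $P'$ be the set of $p\in P$ such that $g_p(s)\le-L/2$ for all $s\in[r/2,r)$. By Jensen's inequality, the injectivity of $F$ and (c),
\[
\nu(P')\cdot\tfrac34\pi r^2e^{aL/2}\le\int_Xe^{-a\varphi}d\mu\le\mathrm{const}.
\]
If we take $\eta=a/2$ and $C$ large, this gives $\nu(P')\le N/2$.

For $p\in P\setminus P'$ there is an $s<r$ with $g_p(s)-g_p(\delta)\ge L/2$. By the Cauchy-Schwarz inequality,
\[
\frac{L^2}4\le\log\frac r\delta\int_\delta^rg_p'(s)^2\,s\,ds\le\frac2\pi\log\frac r\delta\int_{\mathbb D_r}|V\varphi|^2(F(p,w))\,d\lambda(w),
\]
where $\lambda$ is the Lebesgue measure. Integrate over $P\setminus P'$ with respect to $\nu$, and apply \eqref{eq:energy}.
\end{proof}

\begin{theorem}\label{thm:parallel}
A compact connected complex parallelizable manifold has the positive volume property if and only if it is a torus.
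\end{theorem}

\begin{proof}
Tori are K\"ahler, so they have the property. Assume that $G$ is not abelian and that $v=v_-(\omega)>0$. For a large integer $m$, put
\[
\tau=(mv/2)^{1/n},\qquad L=\tau/2,
\]
so that $m$ is a constant multiple of $L^n$. Given a chart as in Lemma \ref{lem:mass}, apply that lemma with $q=1$ and $\varepsilon=e^{-2m}$. We obtain a $\varphi\in\mathcal H$ such that
\begin{equation}\label{eq:deep}
\varphi\le-\tau+\frac{\tau}{2m}\log(n+1)+C_0\le-L\quad\text{on }\ \{|z_1|,\dots,|z_{n-1}|\le e^{-1},\ |z_n|\le e^{-m}\},
\end{equation}
provided $m$ is large in terms of $C_0$. Below, $c$ and $C$ denote positive constants independent of $m$.

We will spread this estimate along orbits of one-parameter subgroups. Fix numbers
\[
\frac{n-2}{2n-2}<\theta<\theta'<\frac12,
\]
and put $R=L^\theta$. Let $x\in X$, let $E$ range over a fixed bounded subset of $\mathfrak g$, and write $u(s)=\varphi(x\exp(sE))$. We claim that, for large $m$,
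\begin{equation}\label{eq:spread}
u\le-L\ \text{ on }\{|s|\le1/(2e)\}\quad\Longrightarrow\quad u\le-cL\ \text{ on }\{|s|\le R\}.
\end{equation}
Indeed, $u\le0$, and $u+C|s|^2$ is subharmonic on $\mathbb C$. Apply the three circles theorem to this function, with radii $1/(2e)$, $R$ and $L^{\theta'}$. On $\{|s|\le R\}$ we get $u\le-\kappa L+CL^{2\theta'}$, where $\kappa\to1-\theta/\theta'>0$ as $m\to\infty$. Since $2\theta'<1$, this proves \eqref{eq:spread}. We now distinguish two cases.

\emph{Case 1: $G$ is not nilpotent.} By Engel's theorem, some $\ad A$ has a nonzero eigenvalue. After rescaling $A$, we have $[A,V]=bV$ with $0<b\le1$ and $V\ne0$. In particular, $V$ is a commutator, and
\[
\exp(wV)\exp(sA)=\exp(sA)\exp(e^{-bs}wV).
\]
Complete $A,V$ to a basis $E_1,\dots,E_{n-2},A,V$ of $\mathfrak g$. If we scale all these vectors to be small, then
\[
\Phi(p,w)=\Gamma\exp\Big(\sum_{j=1}^{n-2}p_jE_j\Big)\exp(p_{n-1}A)\exp(wV)
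\]
is a chart on a neighborhood of the closed unit polydisc. Choose $\varphi$ as in \eqref{eq:deep} for this chart, and let $P$ be the polydisc of radius $1/(2e)$ in $\mathbb C^{n-1}$.

Suppose $p\in P$, $|w|\le e^{-m-1}$ and $|s|\le1/(2e)$. By the commutation rule, the point $\Phi(p,w)\exp(sA)$ lies in the set appearing in \eqref{eq:deep}. So \eqref{eq:spread} gives $\varphi(\Phi(p,w)\exp(RA))\le-cL$. Put $r=e^{-bR}$, and define
\[
F(p,w)=\Phi(p,w/r)\exp(RA)=\Phi(p,0)\exp(RA)\exp(wV),\qquad(p,w)\in P\times\mathbb D_r.
\]
This is a tube. Its image is a right translate of $\Phi(P\times\mathbb D_1)$, so its volume does not depend on $m$, and its cross-section is a constant multiple of $e^{2bR}$. We have $\varphi\circ F\le-cL$ for $|w|\le re^{-m-1}$. Lemma \ref{lem:tube} now gives
\[
e^{2bL^\theta}L^2\le C(m+1)\le CL^n,
\]
which is false for large $m$.

\emph{Case 2: $G$ is nilpotent.} In this case $\exp:\mathfrak g\to G$ is a biholomorphism that takes Lebesgue measure to Haar measure, and the group law is polynomial in exponential coordinates. The last nonzero term of the lower central series is spanned by commutators, so we can choose $V$ central. Write $\mathfrak g=H\oplus\mathbb CV$, and identify $H$ with $\mathbb C^{n-1}$ by means of a basis. For $\xi$ in the unit ball of $H^*$, put
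\[
F_\xi(p,w)=\Gamma\exp\big(p+(\xi(p)+w)V\big),\qquad(p,w)\in H\times\mathbb C.
\]
If $V$ and the basis of $H$ are small, every $F_\xi$ is a chart on a neighborhood of the closed unit polydisc, with a constant $C_0$ independent of $\xi$. Let $Q$ be the ball of radius $R$ in $H$. We will choose $\xi$ so that $F_\xi$ defines a tube over at least half of $Q$.

For $\gamma\in\Gamma\setminus\{1\}$ and $p\in Q$, write $\gamma\exp(p)=\exp(p'+tV)$ with $p'\in H$ and $t\in\mathbb C$. There is an integer $k\ge1$ such that the following hold for all large $R$.
\begin{enumerate}
\item[1.] We have $|p'-p|+|t|\ge R^{-k}$. To see this, note that $\exp(-p)\gamma\exp(p)$ stays outside a fixed neighborhood of $1$, because $X$ is compact. Its logarithm is a polynomial in $p$, $p'-p$ and $t$, which vanishes when $p'-p=0$ and $t=0$.
\item[2.] At most $R^k$ elements of $\Gamma$ map some point of $\{\exp(p+wV):|p|\le R,\ |w|\le R+1\}$ into this same set. Indeed, these elements lie in a ball of polynomial radius in exponential coordinates, and their translates of a small neighborhood of $1$ are disjoint and have equal volumes.
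\end{enumerate}
Put $r=R^{-2k}$. Call $p\in Q$ \emph{bad} for $\xi$ if, for one of the elements $\gamma\ne1$ counted in the second statement,
\begin{equation}\label{eq:bad}
|t-\xi(p'-p)|\le2r.
\end{equation}
By the first statement, \eqref{eq:bad} forces $|p'-p|\ge R^{-k}/4$ when $R$ is large. Hence, for fixed $p$ and $\gamma$, the set of $\xi$ satisfying \eqref{eq:bad} has measure at most $Cr^2R^{2k}$. Summing over $\gamma$, we find that a given $p$ is bad only for a set of $\xi$ of measure at most $CR^{-k}$. By Fubini's theorem, for large $R$ there is a $\xi$ such that the set $P\subset Q$ of points that are not bad has at least half the measure of $Q$. We fix this $\xi$.

Suppose that two distinct points of $Q\times\mathbb D_r$ have the same image under $F_\xi$. Then their lifts to $G$ differ by some $\gamma\ne1$. Since $V$ is central, \eqref{eq:bad} holds for this $\gamma$ and for the $p$-coordinate of the first point. Thus $F_\xi$ is injective on $P\times\mathbb D_r$. It is a tube with cross-section $N\ge cR^{2n-2}$.

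Now choose $\varphi$ as in \eqref{eq:deep} for the chart $F_\xi$. For $|p|=1$ and $|w|\le e^{-m}$, the curve
\[
s\longmapsto F_\xi(sp,w)=\Gamma\exp(wV)\exp\big(s(p+\xi(p)V)\big)
\]
is an orbit to which \eqref{eq:spread} applies. Therefore $\varphi\circ F_\xi\le-cL$ on $Q\times\{|w|\le e^{-m}\}$. The quantity $Nr^2$ is bounded below by a negative power of $L$, so the hypotheses of Lemma \ref{lem:tube} hold for large $m$, with $\delta=e^{-m}$. We obtain
\[
L^{(2n-2)\theta+2}\le Cm\le CL^n.
\]
This is false for large $m$, because $(2n-2)\theta+2>n$.

Both cases lead to a contradiction, so $v_-(\omega)=0$.
\end{proof}

We end with a consequence for the Monge-Amp\`ere equation. For an $\omega$-psh function $u$, let $\langle\omega_u^n\rangle$ denote its non-pluripolar Monge-Amp\`ere measure. This is the increasing limit, as $k\to\infty$, of the restrictions of $(\omega+dd^c\max(u,-k))^n$ to $\{u>-k\}$. If $\omega$ is K\"ahler, Guedj and Zeriahi \cite{GZ1} proved that for every positive $f\in L^1(X)$ the equation $\langle\omega_u^n\rangle=cf\omega^n$ has a solution with some $c>0$. Their theorem does not extend to Hermitian manifolds.

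\begin{corollary}\label{cor:equation}
Let $(X,\omega)$ be a compact Hermitian manifold without the positive volume property, for instance the twistor space of a flat torus or the Iwasawa manifold. Then there is a positive $f\in L^1(X)$ such that no $\omega$-psh function $u$ satisfies $\langle\omega_u^n\rangle\ge cf\omega^n$ with a constant $c>0$.
\end{corollary}

\begin{proof}
Choose $\varphi_j\in\mathcal H$ with $\int_X\omega_{\varphi_j}^n\le4^{-j}$, and define $f$ by $f\omega^n=\sum_j2^j\omega_{\varphi_j}^n$. If $u$ and $c$ exist, then $\langle\omega_u^n\rangle\ge2\omega_\varphi^n$, where $\varphi=\varphi_j$ for some large $j$. Adding a constant to $u$, we may assume that the maximum of $u-\varphi$ is $0$. Take coordinates $z$ centered at a point $x$ where it is attained.

For small $\varepsilon>0$, let $h$ be a quadratic polynomial with $dd^ch=(1+\varepsilon)\omega(x)$, and put $g=\varphi+h+\varepsilon|z|^2$. On a small closed ball around $x$, we have
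\[
dd^ch\ge\omega,\qquad dd^cg>0,\qquad(dd^cg)^n<2\omega_\varphi^n.
\]
The function $u+h$ is plurisubharmonic there, and $u+h-g\le-\varepsilon|z|^2$, with equality at $x$. So for small $\delta>0$, the set $E=\{u+h>g-\delta\}$ is relatively compact in the interior of the ball. It is nonempty, and hence has positive Lebesgue measure. For large $k$, it is contained in $\{u>-k\}$, and it does not change when $u$ is replaced by $u_k=\max(u,-k)$. The comparison principle of Bedford and Taylor \cite{BT} then gives
\[
2\int_E\omega_\varphi^n\le\int_E\big(dd^c(u_k+h)\big)^n\le\int_E(dd^cg)^n<2\int_E\omega_\varphi^n,
\]
a contradiction.
\end{proof}

\end{document}
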